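# Maximally recoverable codes with availability: all erasure patterns, smaller fields, and tight lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Peñas and Lalitha introduced maximally recoverable (MR) codes with $h$ global parities in which groups of $t$ symbols each lie in $N$ repair sets of locality $r$ and distance $\delta$. For $t=1$ they determined the correctable erasure patterns and constructed MR codes. We do both for every $t$. For $t=1$ we reduce the exponent in the field size from $hN$ to $O(h\log\min\{N,\delta\})$. We also prove an $\Omega(r^h)$ lower bound, whereas earlier lower bounds have exponent at most $h-1$. For classical availability ($\delta=2$) with $N\ge 2h$ and at least $h\ge2$ blocks, this determines the optimal field size: it is $\Theta(r^h)$.

## 1. Introduction

### 1.1 Setting

We use the model of [MPL]. Fix positive integers $r,\delta,t,g$ and $N\ge2$, with $t\le\min\{r,\delta-1\}$. Put
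$$a=\delta-1,\qquad b=r+a-t,\qquad d=t+N(r-t),\qquad n=g(t+Nb).$$
The $n$ coordinates are partitioned into *blocks* $R_1,\dots,R_g$, each of size $t+Nb=d+Na$. Block $R_i$ is partitioned into a *core* $T_i$ of size $t$ and *petals* $P_{i1},\dots,P_{iN}$ of size $b$. The *repair sets* are the sets $T_i\cup P_{ij}$.

A code *has locality* if its restriction to each repair set has minimum distance at least $\delta$. Fix $0\le h<gd$ and put $k=gd-h$. An *LRC* is a code $C\subseteq F^n$ over a finite field $F$ that has locality and size $|F|^k$. It *corrects* a set $E$ of coordinates if each codeword is determined by its entries outside $E$.

A linear LRC is *MR* if it corrects every pattern that some LRC with the same parameters corrects. Let $Q^*$ be the least size of a field over which an MR code exists.

### 1.2 Previous results

The best results we know for this model are those of [MPL].

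* **Patterns.** The correctable patterns are characterized for $t=1$. An example shows that the characterization fails for $t=2$.
* **Constructions.** For $t=1$ there are MR codes over fields of sizes
$$O(\max\{g,r+a\})^{d},\qquad O(\max\{g,r+a\})^{hN}\ \ (h\le r),\qquad O(n/g)^{h+gNa}.$$
For $t\ge2$ these constructions are proved to correct only a subfamily of the correctable patterns. In general they are not MR (Remark 11).
* **Lower bound.** For $2\le h\le g$, one has $Q^*=\Omega_{h,\delta,N}\big(g\,r^{\min\{Na,\,N\lfloor (h-2)/N\rfloor\}}\big)$.

Shortening on the cores also transfers the bound $\Omega(g\,r^{\min\{a+1,h-1\}})$ of Gopi, Guruswami and Yekhanin [GGY] from classical MR codes ($N=1$). In the classical case, the recent survey [BG] lists only two regimes where the optimal order of the field size is known: $h=2$, and a regime with $r=\Theta(\sqrt n)$ [CMST, GG].

### 1.3 New results

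Write $x^+=\max\{x,0\}$. For a pattern $E$, let $e_{i0}=|E\cap T_i|$ and $e_{ij}=|E\cap P_{ij}|$. Define
$$\nu(E)=\sum_{i=1}^g\max\Big\{\sum_{j=1}^N(e_{ij}-a)^+,\ |E\cap R_i|-Na\Big\}.\tag{1}$$

**Theorem 1 (patterns).** For every $t$, a pattern $E$ is corrected by some LRC, linear or not, if and only if $\nu(E)\le h$.

The definition of MR in [MPL] also asks that the cores contain an information set, which is possible only if $k\le gt$. In that case the complement of any $k$ core coordinates has $\nu=h$. Our MR codes then have the extra property automatically, so the two definitions agree.

Put $\tau=1$ if $t\le2$, and $\tau=t$ if $t\ge3$.

**Theorem 2 (general construction).** Let $h\ge1$, and let $q$ be the least power of $2$ greater than $\max\{g,2(N+2)b\}$, so that $q=O(\max\{g,n/g\})$. There is an explicit MR code over a field of size $q^{\tau m}$, where $m$ is at most each of the following:

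1. $d$;
2. $\min\{t,h\}+h+a(\min\{N,h\}-1)$;
3. $\min\{t,h\}+h\,(3+\ln\min\{N,a,h\})$;
4. $\min\{t,h\}+\sum_{i=1}^h\min\{N,\lfloor h/i\rfloor\}$, provided $t\le2$.

For $h=0$, there is an explicit MR code over a field of size $O(Nb)$ if $t=2$, and of size $O(\max\{N,b\})^t$ otherwise.

For $t=1$, bounds 1, 4 and 2 are at most the three exponents $d$, $hN$ and $h+gNa$ of [MPL], respectively. Bound 3 is at most $h(4+\ln a)$ for all $N$ and $g$.

**Theorem 3 (exponent $h$).** There are explicit MR codes over fields of size

* (a) at most $(2g)^{\lceil h/2\rceil}(2n)^h$, if $\delta=2$ and $h\ge1$;
* (b) at most $(4n)^h$, if $t=1$ and $h\in\{1,2\}$.

**Theorem 4 (lower bounds).** Assume $h\le(g-1)d$. This is automatic if $h=0$, or if $2\le h\le g$ and $r\ge2$. Put $\rho=\lfloor b/a\rfloor$.

* (a) If $2\le h\le g$ and $a\lfloor N/2\rfloor\ge h$, then $Q^*\ge \rho^h/(2h)$.
* (b) If $2\le h\le g$, then $Q^*\ge\big(\frac g{h-1}-1\big)\rho^{\min\{Na,\,h-1\}}-1$.
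* (c) If $t\ge2$ and $u=\min\{N,t\}$, then $Q^*\ge\big(\frac N{u-1}-1\big)\binom{r-t+u}{u-1}-1$.

Part (b) replaces $N\lfloor(h-2)/N\rfloor$ by $h-1$ in the bound of [MPL]. Part (c) shows that large cores force superlinear field size even without global parities. Theorems 2–4 immediately give the following.

**Corollary 5.** Let $r\to\infty$, with the other parameters fixed unless stated otherwise.

1. If $\delta=2$, $g\ge h\ge2$ and $N\ge2h$, then $Q^*=\Theta(r^h)$.
2. If $t=1$, $h=2$, $g\ge2$ and $a\lfloor N/2\rfloor\ge2$, then $Q^*=\Theta(r^2)$.
3. If $g\ge h\ge2$ and $a\lfloor N/2\rfloor\ge h$, then $Q^*=\Omega(r^h)$ and $Q^*=O(r^{\tau h(4+\ln a)})$.
4. Let $h=0$. If $t=2$, then $Q^*=\Theta(Nr)$, uniformly in $N$. If $t\ge3$ and $N=\Theta(r)$, then $Q^*=\Theta(r^t)$.

In the range of item 1, the earlier lower bounds have exponent at most $2$, while the constructions of [MPL] have exponent at least $2h^2$.

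## 2. Preliminaries

For a linear code $C$, let $C(E)$ be the space of codewords supported in $E$. Thus $C$ corrects $E$ exactly when $C(E)=0$. When working in one block, we omit the block index.

### 2.1 The function $\nu$ and the converse

For $E$ inside one block, (1) can be rewritten as
$$\nu(E)=\sum_{j=1}^N(e_j-a)^++\kappa(E),\qquad \kappa(E)=\Big(e_0-\sum_{j=1}^N(a-e_j)^+\Big)^+.\tag{2}$$
We use two further properties.

* **(N1)** We have $\nu(\varnothing)=0$ and $\nu(R_i)=d$. Adding one coordinate increases $\nu$ by $0$ or $1$.
* **(N2)** If $\nu(E)>0$, then deleting a suitable coordinate of $E$ decreases $\nu$.

Property (N1) is clear from (1). For (N2), delete a coordinate from a petal with $e_{ij}>a$ if there is one. Otherwise, delete any coordinate from a block whose term in (1) is positive.

**Lemma 6.** Let $D$ be a code with locality on one block $R$, and let $E\subseteq R$. Then the restriction of $D$ to $R\setminus E$ has at most $|F|^{d-\nu(E)}$ words.

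*Proof.* Since $|R\setminus E|=d-(|E|-Na)$, the bound holds for the second term of the maximum in (1).

For the first term, record all $t$ core symbols, including the erased ones. In a petal with $e_j\le a$, record $r-t$ symbols. Together with the core these are $r$ symbols of a repair set, so they determine the petal. In a petal with $e_j>a$, record all $r-t-(e_j-a)$ surviving symbols. The $d-\sum_j(e_j-a)^+$ recorded symbols determine the word on $R\setminus E$. ∎

Multiplying over the blocks, a code with locality that corrects $E$ has at most $|F|^{gd-\nu(E)}$ words. This proves the "only if" part of Theorem 1. The "if" part will follow from the codes of Section 3.

By (N1), some pattern has $\nu=h$. The same count therefore gives the following.

**Criterion.** If a linear code has locality, has dimension at least $k$, and corrects every $E$ with $\nu(E)\le h$, then it has dimension exactly $k$ and is MR.

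### 2.2 Linearized Reed–Solomon codes

Let $K\subseteq F$ be finite fields with $[F:K]=m$. For $v\in F^m$, let $\operatorname{rk}_K(v)$ be the dimension of the $K$-span of its entries. A subspace is *defined over $K$* if it has a basis with entries in $K$. Every vector in a $w$-dimensional subspace defined over $K$ has $\operatorname{rk}_K\le w$.

Let $1\le J<|K|$ and $s\ge1$. Take a $K$-basis $\beta_1,\dots,\beta_m$ of $F$, and elements $\gamma_1,\dots,\gamma_J\in F^*$ with distinct norms over $K$. Define
$$G_j=\Big(\beta_l^{|K|^i}\,\gamma_j^{(|K|^i-1)/(|K|-1)}\Big)_{0\le i<s,\ 1\le l\le m}\in F^{s\times m}.$$
We use the following known theorem ([MP, Thm. 4] with [MPK, Cor. 2]). *If $s\le Jm$ and $A_1,\dots,A_J\in GL_m(K)$, then any $s$ columns of $(G_1A_1|\cdots|G_JA_J)$ are linearly independent.*

**Lemma 7.** Let $v_1,\dots,v_J\in F^m$. If $\sum_jG_jv_j=0$ and $\sum_j\operatorname{rk}_K(v_j)\le s$, then every $v_j$ is zero.

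*Proof.* Write $v_j=A_jv'_j$, where $A_j\in GL_m(K)$ and $v_j'$ has $\operatorname{rk}_K(v_j)$ nonzero entries. Apply the theorem, using only the first $Jm$ rows if $s>Jm$. ∎

The next lemma abstracts the way global parities are added in [GHJY, MPK, CMST, GG].

**Lemma 8.** Let $h\ge1$. Partition the coordinates into $J<|K|$ parts, each a union of blocks. Suppose that part $i$ carries a $K$-linear code $\mathcal L_i$ with locality and a linear map $\varphi_i:\mathcal L_i\to K^m$. Suppose that for every subset $E$ of that part:

* $\dim\mathcal L_i(E)=\nu(E)$;
* $\varphi_i$ is injective on $\mathcal L_i(E)$ if $\nu(E)\le h$.

Then there is an MR code over the degree-$m$ extension $F$ of $K$.

*Proof.* Extend scalars to $F$. This preserves locality and both hypotheses. Take the matrices $G_i$ with $s=h$, and set
$$C=\Big\{(z_i)\in\bigoplus_i\mathcal L_i\otimes_K F:\ \sum_iG_i\varphi_i(z_i)=0\Big\}.$$
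This code has locality and dimension at least $gd-h$.

Let $(z_i)\in C(E)$ with $\nu(E)\le h$, and let $E_i$ be the portion of $E$ in part $i$. The vector $\varphi_i(z_i)$ lies in the $F$-span of $\varphi_i(\mathcal L_i(E_i))$, so $\operatorname{rk}_K\varphi_i(z_i)\le\nu(E_i)$. These ranks sum to at most $h$. Lemma 7 gives $\varphi_i(z_i)=0$, and hence $z_i=0$, for every $i$. The Criterion finishes the proof. ∎

### 2.3 Power sums

Label a set of coordinates $y$ by distinct elements $\alpha_y\in\mathbb F_q$. For a vector $x$ over an extension of $\mathbb F_q$, put $p_l(x)=\sum_yx_y\alpha_y^l$, with $0^0=1$. Let $S$ be a set of $e$ coordinates.

* **(V1)** The vectors supported in $S$ with $p_0=\dots=p_{l-1}=0$ form a space of dimension $(e-l)^+$, defined over $\mathbb F_q$.
* **(V2)** If $e\ge1$, $x$ is supported in $S$, and $p_l(x)=0$ for $l<e-1$, then $p_e(x)=\big(\sum_{y\in S}\alpha_y\big)p_{e-1}(x)$.

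The first follows from the rank of a Vandermonde matrix. For the second, expand the identity $\sum_yx_y\prod_{y'\in S}(\alpha_y-\alpha_{y'})=0$.

## 3. The general construction

We prove Theorem 2, which also completes the proof of Theorem 1. We work in one block, over $K=\mathbb F_{q^\tau}$.

Choose an additive subgroup $W\subseteq\mathbb F_q$ with $b\le|W|<2b$. Its index exceeds $N+2$, so we can choose $\mu_1,\dots,\mu_{N+1}$ in distinct nonzero cosets of $W$. Label petal $P_j$ by $b$ distinct elements of $\mu_j+W$. All labels in the block are then distinct.

### 3.1 The local code

Write a word as $(c,x_1,\dots,x_N)$, with core part $c\in K^t$ and petal parts $x_j\in K^b$. For matrices $M_j\in GL_t(K)$ chosen below, define $\mathcal L$ by the equations
$$p_l(x_j)=0\quad(0\le l<a-t),\qquad \big(p_{a-t}(x_j),\dots,p_{a-1}(x_j)\big)^{\mathsf T}=M_jc\tag{3}$$
for $j=1,\dots,N$.

Fix a pattern $E$ in the block. Let $U_j\subseteq K^t$ be the image, under $(p_{a-t},\dots,p_{a-1})$, of the vectors supported in $E\cap P_j$ with $p_l=0$ for $l<a-t$. By (V1), $U_j$ is defined over $\mathbb F_q$ and has dimension $(e_j-a+t)^+-(e_j-a)^+$. Its codimension is therefore $\min\{t,(a-e_j)^+\}$.

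We will also choose a surjective linear map $\pi:K^t\to K^{\min\{t,h\}}$. Put
$$\Gamma_0=\{c:\operatorname{supp}c\subseteq E\cap T\},\qquad \Gamma_j=M_j^{-1}U_j\ \ (1\le j\le N),\qquad \Gamma_{N+1}=\ker\pi.$$

**Claim.** The $M_j$ and $\pi$ can be chosen, independently of $E$, so that for every $I\subseteq\{0,\dots,N+1\}$,
$$\dim\bigcap_{j\in I}\Gamma_j=\Big(t-\sum_{j\in I}\operatorname{codim}\Gamma_j\Big)^+.\tag{4}$$

Condition (4) is a partite analogue of the higher-order MDS condition of [BGM].

*Proof for $t\ne2$.* Here $[K:\mathbb F_q]=t$. Apply Lemma 7 to this extension with $s=t$ and $J=N+2$, obtaining $t\times t$ matrices $G_0,\dots,G_{N+1}$. By that lemma, each is invertible. Put $M_j=(G_0^{-1}G_j)^{\mathsf T}$, so that $M_0$ is the identity. Let $\pi(c)$ consist of the first $\min\{t,h\}$ entries of $M_{N+1}c$.

Now every $\Gamma_j$, including $\Gamma_0$ and $\Gamma_{N+1}$, has the form $M_j^{-1}U_j$ with $U_j$ defined over $\mathbb F_q$. Choose a basis of each $U_j^\perp$ inside $\mathbb F_q^t$. Then $\Gamma_j$ is cut out by the normal vectors $G_0^{-1}G_jv$, with $v$ in that basis. By Lemma 7, any at most $t$ of all these normal vectors are independent. This proves (4).

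*Proof for $t=2$.* Here $K=\mathbb F_q$. We use cosets, as in the two-parity constructions of [GHJY, GGY]. Put
$$M_j(c_1,c_2)=(c_1,\ c_2+(a-2)\mu_jc_1).$$
If $h=1$, let $\pi(c)=c_2-\mu_{N+1}c_1$. Otherwise $\pi$ is zero ($h=0$) or the identity ($h\ge2$).

In a plane, (4) says exactly that those $\Gamma_j$ which are lines are pairwise distinct. For $1\le j\le N$, the space $\Gamma_j$ is a line exactly when $e_j=a-1$. By (V2), $U_j$ then has slope $\sum_{y\in E\cap P_j}\alpha_y\in(a-1)\mu_j+W$. Hence $\Gamma_j$ has slope in $\mu_j+W$. A line $\Gamma_0$ has slope $0$ or $\infty$, and a line $\Gamma_{N+1}$ has slope $\mu_{N+1}$. All these slopes are distinct. ∎

The cores of the words in $\mathcal L(E)$ form the space $\Gamma_0\cap\dots\cap\Gamma_N$, which has dimension $\kappa(E)$ by (4). The words with zero core form a space of dimension $\sum_j(e_j-a)^+$ by (V1). Thus (2) gives
$$\dim\mathcal L(E)=\nu(E).\tag{5}$$

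To check locality, suppose a word has weight at most $a$ on $T\cup P_j$, and let $E$ be its support. Then $e_0+e_j\le a$, so $\kappa(E)=0$ and $c=0$. Now (3) and (V1) give $x_j=0$.

If $h=0$, the direct sum of $g$ copies of $\mathcal L$ is MR by (5) and the Criterion. We have not yet used $q>g$. For $t\ne2$ we have used only that $q>N+2$ and that labels are distinct within each petal. This proves the last sentence of Theorem 2.

### 3.2 The map $\varphi$

Let $h\ge1$. We remove the petals in stages, in the manner of generalized concatenation [BZ]. A petal that survives many stages must contain many erasures, so later stages need fewer checks.

Fix an integer $0\le\lambda\le h$, and put
$$m_i=\min\{N\tau,\lfloor h/i\rfloor\}\quad(1\le i\le\lambda),\qquad N_\lambda=\min\Big\{N,\Big\lfloor\frac h{\lambda\tau+1}\Big\rfloor\Big\}.$$
Define $\sigma_i(x)=(p_l(x))_{a+(i-1)\tau\le l<a+i\tau}\in K^\tau$. Let $G^{(i)}_1,\dots,G^{(i)}_N\in K^{m_i\times\tau}$ be the matrices of Lemma 7 for the extension $K/\mathbb F_q$ with $s=m_i$.

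The map $\varphi$ sends $(c,x_1,\dots,x_N)$ to the concatenation of:

* (i) the vector $\pi(c)$;
* (ii) the vectors $\sum_jG_j^{(i)}\sigma_i(x_j)$, for $1\le i\le\lambda$;
* (iii) the scalars $\sum_jp_l(x_j)$, for $a+\lambda\tau\le l<h+aN_\lambda$.

Its length is
$$m(\lambda)=\min\{t,h\}+\sum_{i=1}^\lambda m_i+\big(h+a(N_\lambda-1)-\lambda\tau\big)^+.\tag{6}$$

**Claim.** If $\nu(E)\le h$, then $\varphi$ is injective on $\mathcal L(E)$.

*Proof.* Let $(c,x_1,\dots,x_N)\in\mathcal L(E)\cap\ker\varphi$. Since $\kappa(E)\le\min\{t,h\}$, part (i) and (4) give $c=0$. By (3), $p_l(x_j)=0$ for all $j$ and all $l<a$. For each nonzero $x_j$, write its Hamming weight as $a+w_j$. Then $w_j\ge1$ and $\sum_jw_j\le h$.

We show by induction on $i\le\lambda$ that $p_l(x_j)=0$ for all $j$ and all $l<a+i\tau$. The case $i=0$ was just proved. Assume the statement for $i-1$. By (V1), a nonzero $x_j$ lies in a space of dimension $w_j-(i-1)\tau$ defined over $\mathbb F_q$. Since $\sigma_i$ has coefficients in $\mathbb F_q$,
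$$\operatorname{rk}_{\mathbb F_q}\sigma_i(x_j)\le\min\{\tau,\ w_j-(i-1)\tau\}\le w_j/i.$$
These ranks therefore sum to at most $m_i$. Part (ii) and Lemma 7 give $\sigma_i(x_j)=0$ for all $j$, which completes the induction.

By (V1), every nonzero $x_j$ now has $w_j\ge\lambda\tau+1$. So at most $N_\lambda$ of the $x_j$ are nonzero, and their concatenation has weight at most $h+aN_\lambda$. By the induction and part (iii), its power sums vanish for all $l<h+aN_\lambda$. All labels in the block are distinct, so (V1) shows that the concatenation is zero. ∎

Since $g<|K|$, Lemma 8 applies with the blocks as parts. It gives an MR code over a field of size $q^{\tau m(\lambda)}$ that corrects every $E$ with $\nu(E)\le h$.

### 3.3 The four bounds

For bound 1, replace $\varphi$ by an isomorphism $\mathcal L\to K^d$. For bound 2, take $\lambda=0$ in (6).

Next take $\lambda=\lceil h/\tau\rceil$. Then $N_\lambda=0$, and the last term of (6) vanishes. When $\tau=1$, this gives bound 4. For every $\tau$ we have $\sum_im_i\le h(1+\ln h)$. Moreover, $\sum_im_i\le h$ if $h\le\tau$. If $h>\tau$, then $\lambda<2h/\tau$, and so
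$$\sum_im_i\le\int_0^{2h/\tau}\min\{N\tau,h/x\}\,dx=h(1+\ln(2N))\le h(2+\ln N).$$

Finally, if $a\le h$, take $\lambda=a$. Then $\sum_im_i\le h(1+\ln a)$ and $aN_\lambda\le h$, so the last term of (6) is at most $2h$. The best of these estimates gives bound 3. This completes the proofs of Theorems 1 and 2. ∎

## 4. Proof of Theorem 3

**(a)** Here $a=t=1$. As in [GHJY, BDG], we combine BCH codes with Moore matrices. We treat cores and petals separately, which keeps $N$ out of the exponent.

Let $\mathcal L\subseteq\mathbb F_2^n$ consist of the words of even weight on every repair set. It has locality. The words of $\mathcal L(E)$ with all cores zero form a space of dimension $\sum_{i,j}(e_{ij}-1)^+$. The core of block $i$ can be nonzero exactly when $E$ meets that core and each of its petals, that is, when $\kappa(E\cap R_i)=1$. Hence $\dim\mathcal L(E)=\nu(E)$.

Suppose $\nu(E)\le h$. A word of $\mathcal L(E)$ then has at most $h$ nonzero cores. If all its cores are zero, each nonzero petal has weight $w\ge2$ and contributes at least $w-1\ge w/2$ to $\nu(E)$. In that case the word has weight at most $2h$.

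For every length $\ell$ and every $s\ge1$, BCH codes give a binary matrix with $\ell$ columns and $s\lceil\log_2(\ell+1)\rceil$ rows in which any at most $2s$ columns are independent [MS, Ch. 9]. Let $\varphi$ apply such a matrix with $s=\lceil h/2\rceil$ to the $g$ core symbols, and one with $s=h$ to the whole word. By the previous paragraph, $\varphi$ is injective on $\mathcal L(E)$.

The length $m$ of $\varphi$ satisfies $2^m\le(2g)^{\lceil h/2\rceil}(2n)^h$. Apply Lemma 8 with $K=\mathbb F_2$ and $J=1$.

**(b)** Choose a power of two $q\le4n$ and an additive subgroup $W\subseteq\mathbb F_q$ with $|W|\ge b$ and index greater than $gN$. Label every petal by $b$ distinct elements of $W$. Choose $gN$ elements $\mu_{ij}$ in distinct nonzero cosets of $W$, and choose $\theta\in\mathbb F_{q^2}\setminus\mathbb F_q$.

In each block use the local code (3) with $t=1$ and $M_j=1$. It has locality and satisfies (5), as in Section 3.1. Over $\mathbb F_{q^h}$, require the first $h$ of the following two forms to vanish:
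$$\psi_1=\sum_{i,j}p_a(x_{ij})+\sum_i\mu_{i1}c_i,\qquad \psi_2=\sum_{i,j}\big(p_{a+1}(x_{ij})+\mu_{ij}p_a(x_{ij})\big)+\theta\sum_ic_i.$$

The words supported in $E$ that satisfy the local equations have a basis over $\mathbb F_q$ made of two kinds of words.

* Petal $P_{ij}$ contributes $(e_{ij}-a)^+$ words, each supported on $a+1$ of its coordinates and scaled so that $p_a=1$. By (V2), such a word has $(\psi_1,\psi_2)=(1,s)$ with $s\in\mu_{ij}+W$.
* A block $R_i$ with $\kappa(E\cap R_i)=1$ contributes one word with $c_i=1$, supported on the core and on $a$ coordinates of each petal. By (V2), it has $(\psi_1,\psi_2)=(v,\theta+v')$ with $v\in\mu_{i1}+W$ and $v'\in\mathbb F_q$.

In both cases $\psi_1\ne0$, which settles $\nu(E)=1$.

Now let $\nu(E)=h=2$. If both basis words lie in one petal, then $(\psi_1,\psi_2)$ is injective on their span by (V1). Otherwise their slopes $\psi_2/\psi_1$ differ. Indeed, a slope of the first kind lies in $\mathbb F_q$ and determines $(i,j)$. A slope of the second kind has nonzero $\theta$-coefficient $1/v$, which determines $i$. The Criterion finishes the proof. ∎

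## 5. Lower bounds

Throughout this section, $C$ is an MR code over a field $F$ of size $Q$, and $h\le(g-1)d$. Let $\mathcal L_i$ be the restriction of $C$ to $R_i$.

### 5.1 Two lemmas

**Lemma 9.**

1. For $E\subseteq R_i$, we have $\dim\mathcal L_i(E)=\nu(E)$.
2. There is a linear map $\psi:\bigoplus_i\mathcal L_i\to F^h$ that is injective on the words supported in $E$ whenever $\nu(E)\le h$.
3. A word on $R_i$ belongs to $\mathcal L_i$ if, on each repair set, it agrees with some word of $\mathcal L_i$.

*Proof.* For any linear code, $\dim C(E)$ is the least number of coordinates whose deletion from $E$ leaves a correctable pattern. By Theorem 1, (N1) and (N2), this number is $(\nu(E)-h)^+$.

Let $Z$ be the complement of $R_i$. Restriction maps $C(E\cup Z)$ onto $\mathcal L_i(E)$, with kernel $C(Z)$. Since $\nu(Z)=(g-1)d\ge h$, item 1 follows.

In particular $\dim\mathcal L_i=d$, so $C$ has codimension $h$ in $\bigoplus_i\mathcal L_i$. Any $\psi$ with kernel $C$ satisfies item 2.

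The words described in item 3 form a linear code with locality that contains $\mathcal L_i$. By Lemma 6 with $E=\varnothing$, its dimension is at most $d$. It therefore equals $\mathcal L_i$. ∎

The next lemma is a variant of the hyperplane lemma of [GGY]. We include its second-moment proof.

**Lemma 10.** Let $2\le s\le J$. Let $X_1,\dots,X_J\subseteq F^s$ each consist of $M$ nonzero, pairwise nonproportional vectors. Suppose that any $s$ vectors taken from $s$ different sets are independent. Then $Q\ge\big(\frac J{s-1}-1\big)M-1$.

*Proof.* Let $f$ be a uniformly random nonzero linear functional on $F^s$. It vanishes on a given nonzero vector with probability
$$p=\frac{Q^{s-1}-1}{Q^s-1}\in\Big[\frac1{Q+1},\frac1Q\Big].\tag{7}$$
It vanishes on two independent vectors with probability $(Q^{s-2}-1)/(Q^s-1)\le p^2$. If $Z_i$ counts the zeros of $f$ in $X_i$, then
$$\Pr[Z_i>0]\ge\frac{(\mathbb EZ_i)^2}{\mathbb EZ_i^2}\ge\frac{Mp}{1+Mp}\ge\frac M{M+Q+1}.$$
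By hypothesis, at most $s-1$ of the $Z_i$ are positive. Hence $JM/(M+Q+1)\le s-1$, which rearranges to the claim. ∎

### 5.2 A product family of local words

In each petal choose $a$ disjoint subsets of size $\rho$, called *slots*. Each block has $Na$ slots. A *selection* $\omega$ in block $i$ picks one coordinate from each of its slots. Fix a coordinate $y_i\in T_i$.

The selected coordinates form a set with $\nu=0$, and adding $y_i$ gives $\nu=1$. By Lemma 9(1), there is a unique word $z_i(\omega)\in\mathcal L_i$ supported in the larger set whose entry at $y_i$ is $1$. These words have four properties.

* **(Z1)** Distinct selections give nonproportional words. Indeed, locality forces $z_i(\omega)$ to be nonzero at every selected coordinate, so the supports differ.
* **(Z2)** The part of $z_i(\omega)$ on a petal depends only on the choices made in that petal. Indeed, two words with the same choices there differ in at most $a$ positions of the repair set, so they agree on it.
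* **(Z3)** If $\omega$ and $\omega'$ differ in $w$ slots, then the union of the two supports has $\nu=w+1$. The difference $z_i(\omega)-z_i(\omega')$ vanishes at $y_i$, so its support has $\nu\le w$.
* **(Z4)** Put $X_i=\{\psi(z_i(\omega)):\omega\text{ a selection}\}$. Any $h$ vectors from $h$ different sets $X_i$ are independent. Indeed, the corresponding words are independent, and the union of their supports has $\nu=h$.

**Proof of Theorem 4(b).** In each block, vary $w=\min\{Na,h-1\}$ slots and fix the others. By (Z1), (Z3) and Lemma 9(2), this gives $\rho^w$ nonzero, pairwise nonproportional vectors in $X_i$. By (Z4), Lemma 10 applies with $s=h$ and $J=g$. ∎

### 5.3 The exponent $h$

The preceding argument stops at $h-1$, because proving two vectors nonproportional costs $w+1$ in (Z3). Proving them merely distinct costs only $w$. We show that distinctness suffices when $X_i$ contains a large sumset.

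**Proof of Theorem 4(a).** Fix a block $i$. Choose $h$ slots in its first $\lfloor N/2\rfloor$ petals and $h$ slots in its remaining petals. Let $\xi$ and $\eta$ denote the choices in these two collections, and fix the choices in all other slots. Fix also base values $\xi_0,\eta_0$. By (Z2),
$$z_i(\xi,\eta)=z_i(\xi,\eta_0)+\big(z_i(\xi_0,\eta)-z_i(\xi_0,\eta_0)\big).$$
Therefore $X_i\supseteq A+B$, where
$$A=\{\psi(z_i(\xi,\eta_0))\}_\xi,\qquad B=\{\psi(z_i(\xi_0,\eta)-z_i(\xi_0,\eta_0))\}_\eta.$$
By (Z1), the second statement of (Z3), and Lemma 9(2), both sets have exactly $M=\rho^h$ elements.

Let $f$ be a uniformly random nonzero linear functional on $F^h$. We count collisions, as in the leftover hash lemma [ILL]. Let $Z$ be the number of ordered pairs $(v,v')\in A^2$ with $f(v)=f(v')$. By Cauchy–Schwarz and (7),
$$Z\ge\frac{M^2}{|f(A)|}\ge\frac{M^2}Q,\qquad \mathbb EZ\le M+\frac{M^2}Q.$$
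If $|f(A)|\le Q/2$, then the nonnegative variable $Z-M^2/Q$ is at least $M^2/Q$. By Markov's inequality, this happens with probability at most $Q/M$. The same holds for $B$.

So with probability at least $1-2Q/M$, both $f(A)$ and $-f(B)$ contain more than half of $F$. They then intersect, which means that $f$ vanishes at a point of $A+B\subseteq X_i$.

This holds for each $i=1,\dots,h$. By (Z4), no nonzero functional has a zero in all of $X_1,\dots,X_h$. The union bound therefore gives $2hQ/M\ge1$. ∎

### 5.4 The cost of a large core

**Proof of Theorem 4(c).** Work in one block, with local code $\mathcal L$. Fix $T'\subseteq T$ with $|T'|=u$. For $I\subseteq P_j$, let $\Delta_j(I)\subseteq F^{T'}$ be the space of cores of those words of $\mathcal L|_{T\cup P_j}$ that are supported in $T'\cup I$.

Given $I_j\subseteq P_j$ for all $j$, put $E=T'\cup\bigcup_jI_j$. By Lemma 9(3), $\bigcap_j\Delta_j(I_j)$ is the space of cores of words in $\mathcal L(E)$. By Lemma 9(1) and (2),
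$$\dim\bigcap_j\Delta_j(I_j)=\nu(E)-\nu(E\setminus T')=\Big(u-\sum_j(a-|I_j|)^+\Big)^+.\tag{8}$$
In particular $\Delta_j(P_j)=F^{T'}$, so (8) also holds for any subfamily of the petals. Thus $\Delta_j(I)$ is a hyperplane when $|I|=a-1$, and any $u$ such hyperplanes from different petals intersect in $0$.

In petal $P_j$, fix a set $S$ of size $a-u$. Exactly $M=\binom{r-t+u}{u-1}$ subsets of $P_j$ of size $a-1$ contain $S$. We claim that they give distinct hyperplanes.

Suppose that two of them, $I\ne I'$, give the same hyperplane. Choose $y\in I'\setminus I$. By (8), there is a nonzero
$$c\in\Delta_j(S\cup\{y\})\subseteq\Delta_j(I')=\Delta_j(I).$$
So there are two words of $\mathcal L|_{T\cup P_j}$ with core $c$, with petal supports in $S\cup\{y\}$ and in $I$ respectively. They differ only on $I\cup\{y\}$, which has size $a$, so they are equal. Their petal support therefore lies in $(S\cup\{y\})\cap I=S$. But $\Delta_j(S)=0$ by (8), a contradiction.

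Apply Lemma 10 to normal vectors of these hyperplanes, with $s=u$ and $J=N$. ∎

**Remark 11.** In each construction of [MPL], the restriction to a block lies in a $d$-dimensional code that is invariant under permuting the petals. If such a construction were MR with $t\ge2$ and $h\le(g-1)d$, this code would equal $\mathcal L$ by Lemma 9(1). Corresponding $(a-1)$-subsets of two petals would then give the same hyperplane, contradicting (8). So those constructions are not MR in this range.

## 6. What remains open

For $\delta\ge3$ and general $h$, Corollary 5(3) determines the exponent of $r$ only up to a factor $\tau(4+\ln a)$. For $\delta=2$, $g\ge h\ge2$ and $h-1\le N<2h$, our results place it between $h-1$ and $h$. The sumset argument needs at least two petals, so it does not improve the bounds for classical MR codes.
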